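\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\V}{V}
\newcommand{\fa}{\mathfrak a}
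\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Set-theoretically perfect curves and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which singularities have the property that every curve through them is defined, up to radical, by a perfect ideal. For a complete Cohen--Macaulay isolated singularity over an uncountable algebraically closed field, we prove that this happens if and only if the Chow group of one-cycles is torsion. Over $\CC$, the property holds for klt singularities and fails for all non-rational ones. Hence a Gorenstein isolated singularity is rational if and only if every curve in it is set-theoretically perfect. This extends a theorem of Storch and Lipman on surfaces to Gorenstein singularities of every dimension.
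\end{abstract}

\maketitle

\section{Introduction}

The equations of a curve through a singular point carry information about the singularity. The classical instance is due to Storch \cite{Sto} and Lipman \cite{Li}: a complete normal surface singularity over $\CC$ is rational exactly when every curve in it is cut out, as a set, by one equation. In higher dimension, most work on equations of curves, such as that of Cowsik and Nori \cite{CN}, takes place in a smooth ambient space.

An ideal of height one in a local domain is principal exactly when it is perfect. One may therefore ask, in any dimension, for a perfect ideal with a given radical. Over regular rings this problem goes back to Eisenbud, Musta\c t\u a and Stillman \cite{EMS}; see also \cite{SW}. Hassanzadeh \cite{Has} formulated it over singular rings, where finite projective dimension is no longer automatic, under the name {\it free approach} (Definition \ref{DFA}). He constructed free approaches for two classes of residual intersections, and asked for a description of all ideals that have one.

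Here we consider ideals of dimension one. In a regular ring every reduced curve is perfect, so any obstruction must come from the ambient singularity. Our question is the following.
\begin{center}
{\it In which singularities does every curve admit a free approach?}
\end{center}

We answer it for Cohen--Macaulay isolated singularities. Write $A_1(R)$ for the Chow group of one-dimensional cycles on $\Spec(R)$.

\begin{Theorem}\label{main}
Let $k$ be an uncountable algebraically closed field. Let $R$ be a complete Cohen--Macaulay local $k$-algebra with residue field $k$, of dimension $n\geq2$, with an isolated singularity. The following are equivalent.
\begin{itemize}
\item[(a)] Every ideal $J$ with $\dim(R/J)=1$ admits a free approach. That is, $J$ contains an ideal $\tau$ with $\sqrt\tau=\sqrt J$ such that $R/\tau$ is Cohen--Macaulay of finite projective dimension.
\item[(b)] $A_1(R)\otimes\QQ=0$.
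\end{itemize}
If $k=\CC$, these conditions hold when $R$ is of klt type, and they imply that $R$ is a rational singularity.
\end{Theorem}

Gorenstein rational singularities are klt, so we obtain a characterization of rationality by finite free resolutions.

\begin{Corollary}\label{gorenstein}
A complete Gorenstein isolated singularity over $\CC$ of dimension at least two is rational if and only if every curve in it is set-theoretically perfect.
\end{Corollary}

For instance, every curve in $\CC[[x_0,\ldots,x_n]]/(x_0^d+\cdots+x_n^d)$ admits a free approach if and only if $d\leq n$. In a rational Gorenstein isolated singularity, every $(n-1)$-residual intersection admits a free approach, with no hypothesis on the ideal from which it is formed (Corollary \ref{residual}). We also determine the Gorenstein isolated singularities in which all equidimensional ideals admit free approaches (Corollary \ref{all}).

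The main step is the implication (b)$\Rightarrow$(a). Roberts and Srinivas \cite{RS} introduced the use of $K$-theoretic localization to construct modules of finite projective dimension, and Kurano \cite{Ku} developed it further. Ma's counterexamples \cite{Ma} to the Peskine--Szpiro conjectures show how flexible the supports of such modules can be. We also start from localization. By itself, however, it gives a module on the curve which need not be cyclic and may have depth zero. Two further arguments produce a perfect ideal. First, on a thickened surface containing the curve, we construct vector bundles of finite projective dimension over $R$ with prescribed determinant and with uniform bounds (Section \ref{bundles}). Second, we turn such a bundle into an ideal that is isomorphic to it modulo two parameters (Section \ref{tau}).

Section \ref{rational} treats condition (b) over $\CC$. For non-rational singularities we use a local form of Mumford's argument \cite{Mu}, with absolute differentials as in Bloch \cite{Bl} and Srinivas \cite{Sr}. For klt singularities we combine the minimal model program with the work of Corti\~nas--Haesemeyer--Weibel \cite{CHW} and Elmanto--Morrow \cite{EM}. The minimal model program was applied to zero-cycles by Tian \cite{Ti}. Related computations are due to Levine \cite{Le} for quotient singularities and to Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW} for cones. Burke, Popa and Shen \cite{BPS} have recently studied negative $K$-groups and motivic cohomology of klt and rational singularities. The auxiliary vanishing statements of Section \ref{kltsection} may overlap with their work.

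Our results do not cover ideals of dimension two in regular rings. In particular they do not decide Hartshorne's problem on curves in $\mathbb P^3$, which is one of the motivations of \cite{Has}.

\section{Free approach and one-cycles}

Throughout, $k$ and $(R,\fm)$ are as in Theorem \ref{main}, and $U=\Spec(R)\setminus\{\fm\}$. Thus $U$ is regular and $R$ is a normal domain. The closed points of $U$ are the primes of dimension one, and $A_1(R)=\CH^{n-1}(U)$. Modules are finitely generated.

\subsection{free approach}

\begin{Definition}[\cite{Has}]\label{DFA}
A {\bf free approach} to an ideal $J$ is a finite free resolution of length $\Ht(J)$ of a module $R/\tau$, where $\tau\subseteq J$ and $\sqrt\tau=\sqrt J$.
\end{Definition}

By the Auslander--Buchsbaum formula, the condition on $\tau$ is that $R/\tau$ be Cohen--Macaulay of finite projective dimension. The next proposition gives (a)$\Rightarrow$(b) in Theorem \ref{main}.

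\begin{Proposition}\label{necessary}
Let $\fp$ be a prime of dimension one. The class of $\fp$ in $A_1(R)$ is torsion if and only if the class of $R/\fp$ in $K_0(U)$ is torsion. Both hold if $\fp$ admits a free approach.
\end{Proposition}

\begin{proof}
We have $K_0(U)=G_0(U)=G_0(R)/\ZZ[k]$. The cycle class map $A_1(R)\to G_0(U)$ sends $\fp$ to $[R/\fp]$. In the other direction, the degree one part of the Riemann--Roch map $G_0(R)\to A_*(R)_\QQ$ kills $[k]$ and sends $[R/\fp]$ to the class of $\fp$ \cite[18.3, 20.1]{Fu}. This proves the equivalence.

If $R/\tau$ is a torsion module with a finite free resolution, then $[R/\tau]=0$ in $G_0(R)$. When $\sqrt\tau=\fp$, the image of this class in $G_0(U)$ is a positive multiple of $[R/\fp]$.
\end{proof}

\subsection{general position and compactness}

\begin{Lemma}\label{general}
Let $(A,\fm_A)$ be a Noetherian local $k$-algebra with residue field $k$, and $W$ an open subset of its punctured spectrum. Let $Z\subseteq W\times_k\mathbb A^t$ be closed, and suppose that all fibres of $Z$ over $W$ have codimension at least $\dim(A)$. Then $W\times\{\lambda\}$ misses $Z$ for general $\lambda\in k^t$.
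\end{Lemma}

\begin{proof}
Let $\mathfrak P\subset A[T_1,\ldots,T_t]$ be a generic point of $Z$. Its height is at least $\dim(A)=\Ht(\fm_AA[T])$, and it does not lie over $\fm_A$. Hence $\mathfrak P\not\subseteq\fm_AA[T]$. So $\mathfrak P$ contains a polynomial whose value at a general $\lambda$ is a unit of $A$.
\end{proof}

\begin{Lemma}\label{surface}
Let $I$ be a radical ideal with $\dim(R/I)=1$. There is a regular sequence $f_1,\ldots,f_{n-2}$ in $I$ such that $R/(f_1,\ldots,f_{n-2})$ is a normal domain.
\end{Lemma}

\begin{proof}
By induction it suffices to find, for $n\geq3$, a nonzero $f\in I$ such that $R/(f)$ has an isolated singularity. Since $k$ is perfect, the module $\widehat\Omega$ of continuous differentials of $R$ over $k$ is locally free of rank $n$ on $U$. Write $I=(h_i)$ and $\fm=(z_l)$, and let $f$ be a general $k$-linear combination of the $h_i$ and the $z_lh_i$.

The pairs $(h_i,dh_i)$ and $(z_lh_i,d(z_lh_i))$ generate $\cO\oplus\widehat\Omega$ outside $\V(I)$. By Lemma \ref{general}, $(f,df)$ has no zero there. Hence $f\notin\fp^2R_\fp$ for all $\fp\not\supseteq I$. The same holds at the finitely many minimal primes of $I$, because $IR_\fp=\fp R_\fp$ at those primes.
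\end{proof}

Let $A$ be a complete Noetherian local $k$-algebra with residue field $k$. A {\bf cylinder} in $A^p$ is the preimage of a constructible subset of one of the affine spaces $(A/\fm_A^i)^p$. We call a subset of $A^p$ {\bf existential} if it is a coordinate projection of the set of solutions of a finite system of polynomial equations over $A$. We recall two standard facts.

\begin{Lemma}\label{compact}
\begin{itemize}
\item[(i)] A cylinder covered by countably many cylinders is covered by finitely many of them.
\item[(ii)] The image of an existential set in $(A/\fm_A^i)^p$ is constructible.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$. A topological basis gives countably many $k$-valued coordinates $T_1,T_2,\ldots$ on $A^p$. All the cylinders in question are defined over a countable subfield $k_0$. Every point of $\Spec(k_0[T_1,T_2,\ldots])$ is the image of a $k$-point, since $k$ is algebraically closed of infinite transcendence degree over $k_0$. The assertion follows from the compactness of the constructible topology.

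$(ii)$. By strong Artin approximation \cite{PP}, there is $i'\geq i$ such that every solution modulo $\fm_A^{i'}$ agrees modulo $\fm_A^i$ with an exact solution. Now apply Chevalley's theorem on constructible sets.
\end{proof}

\section{Bundles of finite projective dimension}\label{bundles}

In this section $n\geq3$ and $A_1(R)_\QQ=0$. Fix a regular sequence $f_1,\ldots,f_{n-2}$ as in Lemma \ref{surface}, and complete it to a system of parameters by $x,y$. Set
$$S_j=R/(f_1^j,\ldots,f_{n-2}^j),\qquad U_j=\Spec(S_j)\setminus\{\fm\},\qquad P=k[[x,y]].$$
The scheme $U_1$ is regular, connected and of dimension one, and each $U_j$ is a thickening of it. By d\'evissage, rank and determinant give
$$G_0(U_j)=G_0(U_1)=\ZZ\oplus\Pic(U_1).$$

The functor $\Gamma$ of global sections identifies vector bundles on $U_j$ with the maximal Cohen--Macaulay $S_j$-modules that are locally free on $U_j$. These modules are free over $P$. For a bundle $\cE$ on $U_j$, put $d(\cE)=\det(\cE)|_{U_1}\in\Pic(U_1)$.

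\begin{Definition}\label{tame}
A vector bundle $\cE$ on $U_j$ is {\bf $R$-perfect} if $\pdim_R\Gamma(\cE)<\infty$. It is {\bf $c$-tame} if both $x^c\Id_\cE$ and $y^c\Id_\cE$ factor through trivial bundles.
\end{Definition}

Every bundle is $c$-tame for some $c$. Duals and direct sums of $c$-tame bundles are $c$-tame, and the constants add under tensor products. The determinant of a $c$-tame bundle of rank $r$ is $rc$-tame. Trivial bundles are $R$-perfect.

\subsection{existence}

Let $\mathcal A_j\subseteq D^b(\operatorname{mod}S_j)$ consist of the complexes that are perfect over $R$. Let $H_j\subseteq\Pic(U_1)$ be the image of $K_0(\mathcal A_j)\to G_0(U_j)\to\Pic(U_1)$. Restriction of scalars gives $H_1\subseteq H_2\subseteq\cdots$.

\begin{Lemma}\label{existence}
\begin{itemize}
\item[(i)] Every $L\in\Pic(U_1)$ has a positive power in some $H_j$.
\item[(ii)] If $\cE$ is an $R$-perfect bundle on $U_j$, then a positive power of $d(\cE)$ lies in $H_j$.
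\item[(iii)] If $L\in H_j$, there is an $R$-perfect bundle $\cE$ on $U_j$ with $d(\cE)=L$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$. Regard $L$ as a sheaf on $U$. In $K_0(U)$ we have $[\cO_{U_1}]=0$ by the Koszul complex, and $[L]-[\cO_{U_1}]$ is a combination of closed points. So $[L^{\oplus e}]=0$ for some $e>0$. By \cite[5.2.2]{TT}, $L^{\oplus e}$ is the restriction of a perfect complex over $R$. The homology of this complex is supported on $\V(f_1,\ldots,f_{n-2})$. By the Artin--Rees lemma, it is quasi-isomorphic to a bounded complex of $S_j$-modules for large $j$. Its class in $G_0(U_j)$ is $(e,L^e)$.

$(ii)$. The module $S_j$ has a filtration with $j^{n-2}$ quotients, each isomorphic to $S_1$. Hence every bundle $\cE$ on $U_j$ satisfies
\begin{equation}\label{class}
[\cE]=j^{n-2}\cdot(\rank\cE,d(\cE))\quad\text{in }G_0(U_j).
\end{equation}

$(iii)$. Let $\mathcal B$ be the essential image of $\mathcal A_j$ in $D^b(\operatorname{coh}U_j)$. We first check that $\mathcal B$ is triangulated. Let $C_t$ be the complex $S_j^2\to S_j$ given by $(y^t,-x^t)$, in cohomological degrees $0$ and $1$. The map $(x^t,y^t):S_j\to C_t$ is a quasi-isomorphism on $U_j$, and $\varinjlim C_t$ is the \v Cech complex of $U_j$. Thus for $F,F'\in\mathcal A_j$,
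$$\Hom_{D(U_j)}(F|_{U_j},F'|_{U_j})=\varinjlim_t\Hom_{D(S_j)}(F,F'\otimes C_t).$$
Since $F'\otimes C_t\in\mathcal A_j$, the cone of any morphism in $\mathcal B$ lies in $\mathcal B$.

Next, $\mathcal B$ contains $\cO_{U_1}$. This object generates $D^b(\operatorname{coh}U_1)$ as a thick subcategory, because $U_1$ is regular and quasi-affine. By d\'evissage it also generates $D^b(\operatorname{coh}U_j)$. So $\mathcal B$ is dense. By Thomason's theorem \cite[Theorem 2.1]{Th}, an object belongs to a dense triangulated subcategory as soon as its class comes from the Grothendieck group of that subcategory.

Since $U_j$ is covered by two affine open sets, $L$ lifts to a line bundle $\cL$ on $U_j$. The image of $K_0(\mathcal B)$ contains $(1,\cO_{U_1})$ and some $(\ell,L)$. By \eqref{class} it contains $[\cL]$. Therefore $\cL\simeq F|_{U_j}$ for some $F\in\mathcal A_j$.

Take an $S_j$-free resolution $F_\bullet$ of $F$, and put $G=\coker(F_{i+1}\to F_i)$ for a large even $i$. Then $G$ is maximal Cohen--Macaulay, and there is an exact triangle $F_{<i}\to F\to G[i]$. The triangle shows that $\pdim_RG<\infty$. It also shows that $G$ has locally finite projective dimension on $U_j$, so that $G$ is locally free there, with determinant $\cL$. The bundle associated with $G\oplus S_j$ has the required properties.
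\end{proof}

\subsection{uniform bounds}

Lemma \ref{existence} gives no control on the rank or the tameness of the bundle. We obtain both from the fact that the line bundles on $U_1$ form a bounded family.

\begin{Lemma}\label{finite}
Let $\Lambda$ be a set of positive integers. Suppose that for every $L\in\Pic(U_1)$ there are $j\in\Lambda$, $e\geq1$, and an $R$-perfect bundle $\cE$ on $U_j$ with $d(\cE)=L^e$. Then these data can be chosen so that $j$, $e$, $\rank\cE$ and the tameness constant of $\cE$ are bounded independently of $L$.
\end{Lemma}

\begin{proof}
The ring $R$ is free over $B=k[[x,y,f_1,\ldots,f_{n-2}]]$; choose a basis $(z_l)$. Identify $P$ with $B/(f_1,\ldots,f_{n-2})$, and put $\rho=\rank_PS_1$. Let $Z\subseteq B^p$ be the set of tuples $v=(v_l)$ of $\rho\times\rho$ matrices over $B$ for which $z_l\mapsto v_l$ induces a homomorphism of $B$-algebras $R\to\operatorname{End}_P(P^\rho)$. This set is existential.

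Write $M_v$ for $P^\rho$ with this $R$-module structure. It is a maximal Cohen--Macaulay $S_1$-module of rank one, so it defines a line bundle $L_v$ on $U_1$. Every line bundle arises in this way. Over $R$, the module $M_v$ is presented by the matrices $f_i\Id$ and $z_l\Id-v_l$.

The ring $S_1$ is a complete Cohen--Macaulay isolated singularity over a perfect field. By the Maranda-type theorem in \cite[Chapter 6]{Yo}, there is a parameter ideal $\mathfrak q$ of $S_1$ such that maximal Cohen--Macaulay modules which are isomorphic modulo $\mathfrak q$ are isomorphic. Hence there is $i_0$ such that, for $v,v'\in Z$,
\begin{equation}\label{maranda}
v\equiv v'\pmod{\fm_B^{i_0}}\quad\Longrightarrow\quad L_v\simeq L_{v'}.
\end{equation}

Let $\iota$ denote a choice of $j\in\Lambda$, positive integers $e,r,b,b'$, and a sequence of ranks. Let $Z_\iota$ be the set of $v\in Z$ for which there is an $R$-module $G$ with the following properties.
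\begin{itemize}
\item[(1)] $G$ is killed by $f_1^j,\ldots,f_{n-2}^j$ and has an $R$-free resolution of length $n-2$ with the given ranks.
\item[(2)] $x^b\Id_G$ and $y^b\Id_G$ factor through $S_j^b$, and $x^b,y^b$ kill $\bigwedge^{r+1}G$.
\item[(3)] There are maps $\theta_x,\theta_y:\bigwedge^rG\to M_v^{\otimes e}$ with $y^b\theta_x=x^b\theta_y$, such that $x^{b'}$ kills $\coker\theta_x$ and $y^{b'}$ kills $\coker\theta_y$.
\end{itemize}
Such a module defines an $R$-perfect $b$-tame bundle $\cE$ on $U_j$, of rank at most $r$. The maps $x^{-b}\theta_x$ and $y^{-b}\theta_y$ glue to a surjection $\bigwedge^r\cE\to L_v^e$. So $\cE$ has rank $r$ and $d(\cE)=L_v^e$. Conversely, the sections of a nonzero $R$-perfect bundle with $d(\cE)=L_v^e$ satisfy (1)--(3) for some $\iota$, as one sees by clearing denominators. By hypothesis, the countably many sets $Z_\iota$ cover $Z$.

Each $Z_\iota$ is existential. Indeed, by the acyclicity lemma \cite[1.4.24]{BH}, condition (1) says that $G=H_0(F_\bullet)$ for a complex of length $n-2$ with the given ranks on which each $f_i^j$ is null-homotopic. Conditions (2) and (3) concern maps between modules whose presentation matrices have fixed sizes and depend polynomially on $v$ and $F_\bullet$. Thus all three conditions ask for finitely many matrices over $R$ satisfying polynomial identities. Expanding in the basis $(z_l)$ gives a finite system over $B$.

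By Lemma \ref{compact}, the image of $Z$ modulo $\fm_B^{i_0}$ is covered by the images of finitely many $Z_\iota$. The assertion now follows from \eqref{maranda}.
\end{proof}

\begin{Proposition}\label{uniform}
For every sufficiently large $j$ there are integers $e,c\geq1$ and $r\geq2$ with the following property. For every $L\in\Pic(U_1)$ there is an $R$-perfect $c$-tame bundle $\cE$ of rank $r$ on $U_j$ with $d(\cE)=L^e$.
\end{Proposition}

\begin{proof}
By Lemma \ref{existence}(i) and (iii), Lemma \ref{finite} applies to the set of all positive integers. Let $j_0$ be the resulting bound for $j$, and fix $j\geq j_0$. By Lemma \ref{existence}(ii), every $L$ has a positive power in $H_{j_0}\subseteq H_j$. By Lemma \ref{existence}(iii), we may apply Lemma \ref{finite} again, now with $\Lambda=\{j\}$. Finally, we make the exponents equal by taking direct sums of copies of each bundle, and the ranks equal by adding trivial summands.
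\end{proof}

\section{The construction of $\tau$}\label{tau}

We keep the notation of Section \ref{bundles}, with $f_1,\ldots,f_{n-2}$ in a radical ideal $I$ of dimension one. Let $C$ be the reduced divisor on $U_1$ defined by $I$. Fix $j$, and write $S=S_j$ and $\cO=\cO_{U_j}$.

\subsection{from a module to an ideal}

Fix $r\geq1$, and put $g=f_1^j$ and $T=R/(g^r,f_2^j,\ldots,f_{n-2}^j)$. The powers of $g$ filter $T$ by $r$ copies of $S$. The next proposition places the $r$ coordinates of a submodule of $S^r$ in these $r$ layers. We denote the standard basis of $S^r$ by $\varepsilon_0,\ldots,\varepsilon_{r-1}$.

\begin{Proposition}\label{cyclic}
There is an integer $\kappa\geq0$ with the following property. Let $G\subseteq S^r$ be a maximal Cohen--Macaulay $S$-module. Suppose that there are integers $1\leq a_i\leq b_i$ such that
$$\bigoplus_{i=0}^{r-1}I^{b_i}S\,\varepsilon_i\ \subseteq\ G\ \subseteq\ \bigoplus_{i=0}^{r-1}I^{a_i}S\,\varepsilon_i
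\qquad\text{and}\qquad a_i\geq b_{i+1}+\kappa\quad(0\leq i<r-1).$$
Then there is an ideal $\ft$ of $T$, maximal Cohen--Macaulay as a $T$-module, with
$$I^{b_0}T\subseteq\ft\subseteq I^{a_{r-1}}T\qquad\text{and}\qquad\ft/(x,y)\ft\simeq G/(x,y)G\ \text{ as $R$-modules}.$$
If moreover $\pdim_RG<\infty$, then $T/\ft$ is Cohen--Macaulay of dimension one and $\pdim_R(T/\ft)<\infty$.
\end{Proposition}

\begin{proof}
Some power of $IT$ lies in $(x,y)T$. So the Artin--Rees lemma gives $\kappa$ with
\begin{equation}\label{AR}
I^{u+\kappa}T\cap gT\subseteq(x,y)\,gI^uT\qquad\text{for all }u\geq0.
\end{equation}
Define
$$\ft=\Big\{\sum_{i=0}^{r-1}g^iv_i\ :\ v_i\in I^{a_i}T,\quad(\bar v_0,\ldots,\bar v_{r-1})\in G\Big\},$$
where the bar denotes reduction modulo $g$. This is an ideal contained in $I^{a_{r-1}}T$. Taking all but one of the $v_i$ to be zero, we see that
\begin{equation}\label{lower}
g^iI^{b_i}T\subseteq\ft\qquad\text{for all }i.
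\end{equation}

Given an element of $G$, lift its coordinates to elements $v_i\in I^{a_i}T$, and take the class of $\sum g^iv_i$ in $\ft/(x,y)\ft$. We check that this class does not depend on the lifts. Two choices of $v_i$ differ by some $w\in I^{a_i}T\cap gT$. If $i=r-1$, then $g^iw=0$. If $i<r-1$, then \eqref{AR} and \eqref{lower} give
$$g^iw\in(x,y)\,g^{i+1}I^{b_{i+1}}T\subseteq(x,y)\ft.$$
We have therefore defined an $R$-linear surjection
\begin{equation}\label{surj}
G/(x,y)G\lra\ft/(x,y)\ft.
\end{equation}

The modules $S^r/G$ and $T/\ft$ have dimension one. Hence $G$ and $\ft$ have the same rank over $P$, namely $m=r\cdot\rank_PS$. Since $G$ is $P$-free, \eqref{surj} shows that $\ft$ is generated over $P$ by $m$ elements. Thus $\ft$ is $P$-free and \eqref{surj} is an isomorphism.

The sequence $x,y$ is regular on both $G$ and $\ft$. So $\pdim_RG<\infty$ implies $\pdim_R\ft<\infty$. Since $\pdim_RT<\infty$, the same holds for $T/\ft$. Finally, $T$ and $\ft$ have depth two, so $T/\ft$ has positive depth.
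\end{proof}

\subsection{flags in tame bundles}

We will obtain an embedding as in Proposition \ref{cyclic} from a flag of subbundles. In the next two lemmas, it is essential that the constants do not depend on the bundles.

\begin{Lemma}\label{flag}
Given $c$ and $r\geq2$, there is $c'$ with the following property. Let $\cE$ be a $c$-tame bundle of rank $r$ and $\cL$ a $c$-tame line bundle on $U_j$. Then there is an exact sequence of bundles
$$0\lra\cL\lra\cE\lra\cE'\lra0$$
such that $\cE'$ is $c'$-tame, and $x^{c'}\Id_\cL$ and $y^{c'}\Id_\cL$ extend to maps $\cE\to\cL$.
\end{Lemma}

\begin{proof}
The bundle $\cF=\cE\otimes\cL^{-1}$ is $2c$-tame. Both $\Gamma(\cF)$ and $\Gamma(\cF^\vee)$ are generated by $t=r\cdot\rank_PS$ elements. Generators give maps $\gamma:\cO^t\to\cF$ and $\beta:\cF\to\cO^t$, and $\alpha=\beta\gamma$ is a $t\times t$ matrix over $S$. By tameness, $x^{2c}\Id_\cF=\gamma A\beta$ for some matrix $A$. Taking determinants,
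$$x^{2cr}=\operatorname{trace}\big(\textstyle\bigwedge^rA\circ\bigwedge^r\alpha\big)\in I_r(\alpha)\subseteq I_2(\alpha),$$
where $I_i$ denotes the ideal of $i\times i$ minors. The same holds for $y$.

Let $\mathcal C$ be the set of all $t\times t$ matrices $\alpha$ over $S$ with $(x^{2cr},y^{2cr})\subseteq I_2(\alpha)$. Let $\mathcal C_b$ be the set of all $\alpha$ for which some $\lambda\in k^t$ satisfies $(x^b,y^b)\subseteq I_1(\alpha\lambda)$. By Nakayama's lemma, whether an ideal contains a fixed $\fm$-primary ideal can be tested modulo a fixed power of $\fm$. Hence $\mathcal C$ and $\mathcal C_b$ are cylinders. A matrix in $\mathcal C$ has rank at least two at every point of $U_j$. So the $\mathcal C_b$ cover $\mathcal C$, by Lemma \ref{general}. By Lemma \ref{compact}(i), $\mathcal C\subseteq\mathcal C_b$ for a single $b$.

Return to $\alpha=\beta\gamma$ and choose such a $\lambda$. The section $\gamma\lambda$ of $\cF$ is a map $s:\cL\to\cE$, and there are $u_x,u_y:\cE\to\cL$ with $u_xs=x^b$ and $u_ys=y^b$. In particular $\cE'=\coker(s)$ is a bundle. The endomorphism $x^b-su_x$ of $\cE$ induces a map $\cE'\to\cE$ lifting $x^b\Id_{\cE'}$, and likewise for $y$. Therefore $c'=b+c$ works.
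\end{proof}

\begin{Lemma}\label{deep}
Given $c$ and $a$, there is an integer $N(c,a)$ with the following property. Let $N\geq N(c,a)$, and let $\cL$ be a $c$-tame line bundle on $U_j$ with $d(\cL)=\cO_{U_1}(-NC)$. Suppose that $\cL$ is a subbundle of $\cE$, and that $x^c\Id_\cL$ and $y^c\Id_\cL$ extend to maps $u_x,u_y:\cE\to\cL$. Then there is $\varphi:\cE\to\cO$ such that
\begin{itemize}
\item[(i)] $\varphi(\Gamma(\cE))\subseteq I^aS$, and
\item[(ii)] the induced map $\cL|_{U_1}\to\cO_{U_1}$ has image $\cO_{U_1}(-NC)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Lifting local equations of $C$ gives an effective Cartier divisor $D_1$ on $U_j$. The ideals $\Gamma(\cO(-mD_1))$ of $S$ decrease with $m$ and have zero intersection. For large $m$ they lie in the primary components of $I^aS$ at its minimal primes. By Chevalley's lemma they also lie in any given power of $\fm$. So we can fix $D=mD_1$ with $\Gamma(\cO(-D))\subseteq I^aS$.

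The bundle $\cL(D)$ is $c_1$-tame, where $c_1$ depends only on $c$ and $D$. By Chevalley's lemma again, we can choose $N(c,a)\geq m$ so that
$$\Gamma\big(\cO_{U_1}(-(N-m)C)\big)\subseteq(x^{c+2c_1},y^{c+c_1})S_1\qquad\text{for }N\geq N(c,a).$$

Put $H=\Hom(\cL(D)|_{U_1},\cO_{U_1})$, and let $h\in H$ have image $\cO_{U_1}(-(N-m)C)$. Factoring $x^{c_1}\Id$ through a trivial bundle shows that $x^{c_1}h\in(x^{c+2c_1},y^{c+c_1})H$. As $H$ is $P$-free, it follows that
$$h=x^c(x^{c_1}h_1)+y^c(y^{c_1}h_2)\qquad\text{with }h_1,h_2\in H.$$

A map from a trivial bundle on $U_1$ to $\cO_{U_1}$ is a row of elements of $S_1$, and so it lifts to $U_j$. By tameness, $x^{c_1}h_1$ and $y^{c_1}h_2$ therefore lift to maps $\delta_1,\delta_2:\cL(D)\to\cO$. Regard these as maps $\cL\to\cO(-D)$, and take
$$\varphi=\delta_1u_x+\delta_2u_y:\ \cE\lra\cO(-D)\subseteq\cO.\qedhere$$
\end{proof}

We can now prove (b)$\Rightarrow$(a) in Theorem \ref{main}.

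\begin{Theorem}\label{sufficient}
If $A_1(R)_\QQ=0$, then every ideal $J$ with $\dim(R/J)=1$ admits a free approach.
\end{Theorem}

\begin{proof}
Put $I=\sqrt J$. If $n=2$, then $\Cl(R)=A_1(R)$ is torsion. So $I$ is the radical of a principal ideal, and a power of that ideal lies in $J$.

Assume $n\geq3$, and choose $f_1,\ldots,f_{n-2}\in I$ by Lemma \ref{surface}. Fix $j$ so large that $I^j\subseteq J$ and Proposition \ref{uniform} applies, with constants $e,c,r$. Let $\kappa$ be as in Proposition \ref{cyclic}. Choose $w$ such that the $w$th power of the nilradical of $S$ is zero.

\smallskip
{\it The flag.} Taking determinants in Proposition \ref{uniform}, we see that $\cO_{U_1}(-NC)$ has an $rc$-tame lift to $U_j$ whenever $e$ divides $N$. Let $N_0,\ldots,N_{r-1}$ be any multiples of $e$. Let $\cE$ be an $R$-perfect $c$-tame bundle of rank $r$ with
$$d(\cE)=\cO_{U_1}\big(-(N_0+\cdots+N_{r-1})C\big).$$
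Apply Lemma \ref{flag} to $\cE$ and the lift of $\cO_{U_1}(-N_{r-1}C)$, then to the quotient and the lift of $\cO_{U_1}(-N_{r-2}C)$, and so on. After $r-1$ steps we have subbundles
$$\cE=\cE_0\supset\cE_1\supset\cdots\supset\cE_r=0,\qquad\cL_i=\cE_i/\cE_{i+1},$$
with $d(\cL_i)=\cO_{U_1}(-N_iC)$ for all $i$. For $i=0$ this follows from the value of $d(\cE)$. Moreover, there is a constant $c_*$, {\it independent of the $N_i$}, such that each $\cL_i$ is $c_*$-tame, and $x^{c_*}\Id_{\cL_i}$ and $y^{c_*}\Id_{\cL_i}$ extend to $\cE/\cE_{i+1}$.

\smallskip
{\it The numbers.} We now choose the $N_i$ by descending induction. Start with $a_{r-1}=j$. Once $a_i$ is defined, choose a positive multiple $N_i$ of $e$ with $N_i\geq N(c_*,a_i)$. Put
$$b_i=a_i+w(N_i+\cdots+N_{r-1}),\qquad\text{and}\qquad a_{i-1}=b_i+\kappa\ \text{ if }i>0.$$
Take $\cE$ and its flag for this choice.

\smallskip
{\it The embedding.} Lemma \ref{deep}, applied to $\cL_i\subseteq\cE/\cE_{i+1}$, gives a map $\varphi_i:\cE\to\cO$ that vanishes on $\cE_{i+1}$ and satisfies $\varphi_i(\Gamma(\cE))\subseteq I^{a_i}S$. Consider the induced map $\cL_i\to\cO$. Modulo the nilradical, its image is the ideal sheaf generated by $I^{N_i}$. Hence its image contains $I^{wN_i}\cO$. It is injective, because $S$ has only one associated prime.

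The map $\varphi=(\varphi_0,\ldots,\varphi_{r-1}):\cE\to\cO^r$ is triangular with these diagonal entries, so it is injective. It sends $\cE_i$ into $\bigoplus_{l\geq i}\cO\varepsilon_l$, with cokernel killed by $I^{w(N_i+\cdots+N_{r-1})}$. In particular $I^{b_i}\cO\,\varepsilon_i\subseteq\varphi(\cE)$.

Thus $G=\Gamma(\varphi(\cE))\simeq\Gamma(\cE)$ satisfies the hypotheses of Proposition \ref{cyclic}, and $\pdim_RG<\infty$. Let $\tau\subseteq R$ be the preimage of the resulting ideal $\ft$. Then $R/\tau$ is Cohen--Macaulay of finite projective dimension, and $I^{b_0}\subseteq\tau\subseteq I^j\subseteq J$.
\end{proof}

\section{Rational singularities}\label{rational}

In this section $k=\CC$. By \cite[Theorem 3.8]{Ar}, $R=\widehat\cO_{X,o}$ for an affine variety $X$ such that $X^\circ=X\setminus\{o\}$ is smooth. We say that $R$ is rational if $X$ has a rational singularity at $o$. We say that $R$ is {\bf of klt type} if $(X,\Delta)$ is a klt pair near $o$ for some effective $\QQ$-divisor $\Delta$. Singularities of klt type are rational, and rational Gorenstein singularities are canonical, hence klt \cite[5.22, 5.24]{KM}.

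\subsection{non-rational singularities}

\begin{Theorem}\label{mumford}
If $R$ is not rational, then $A_1(R)_\QQ\neq0$.
\end{Theorem}

\begin{proof}
Let $\pi:Y\to X$ be a resolution that is an isomorphism over $X^\circ$, such that $E=\pi^{-1}(o)_{\rm red}$ is a simple normal crossing divisor. Since $X$ is Cohen--Macaulay but not rational, Kempf's criterion \cite[5.12]{KM} gives an $n$-form $\eta$ on $X^\circ$ with a pole of order $b\geq1$ along some component of $E$. On a small open set meeting this component, choose \'etale coordinates $t,u_1,\ldots,u_{n-1}$ such that $E$ is defined by $t$ and
$$\eta=t^{-b}\theta\,dt\wedge du_1\wedge\cdots\wedge du_{n-1},\qquad\theta\text{ a unit}.$$
All these data are defined over a countable algebraically closed subfield $k_0$ of $\CC$.

Choose a point $q\in E$ in this open set whose coordinates $\alpha_i=u_i(q)$ are algebraically independent over $k_0$. Choose $\beta\in\CC$ transcendental over $k_0(\alpha_1,\ldots,\alpha_{n-1})$. Put $v_i=u_i-\alpha_i$ for $i\geq2$, and
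$$v_1=u_1-\alpha_1-\beta t^{b-1}\ \text{ if }b\geq2,\qquad v_1=u_1-\alpha_1\ \text{ if }b=1.$$
The $v_i$ define a regular curve through $q$ in $Y_R=Y\times_X\Spec(R)$, transverse to $E$. Its generic point is a closed point $\fp$ of $U$, and the $v_i$ form a regular system of parameters of $R_\fp$.

Every $k_0$-derivation of $\CC$ acts, through the coefficients, on $R$ and on the function field of $X$, and it kills $t$ and the $u_i$. Take derivations $\partial_i$ extending $\partial/\partial\alpha_i$ for $i\geq2$. Take $\partial_1$ extending $\partial/\partial\beta$ if $b\geq2$, and $\partial/\partial\alpha_1$ if $b=1$. Then $\det(\partial_iv_l)=\pm t^{b-1}$.

The rule $\{z_1,\ldots,z_{n-1}\}\mapsto\det(\partial_iz_l/z_l)\,\eta$ defines a map from the Milnor $K$-sheaf $\mathcal K^M_{n-1}$ on $U$ to the canonical sheaf $\omega_U$. By Bloch's formula \cite{Ke}, we obtain a homomorphism
$$A_1(R)=H^{n-1}(U,\mathcal K^M_{n-1})\lra H^{n-1}(U,\omega_U)\lra H^n_E(Y_R,\omega_{Y_R}).$$
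The class of $\fp$ is represented, with support in $\fp$, by the symbol $\{v_1,\ldots,v_{n-1}\}$. Its image in $H^{n-1}_\fp(\omega_U)$ is the generalized fraction with numerator $\pm t^{b-1}\eta$ and denominators $v_1,\ldots,v_{n-1}$. Hence its image in $H^n_E(Y_R,\omega_{Y_R})$ comes from
$$\pm\begin{bmatrix}\theta\,dt\wedge du_1\wedge\cdots\wedge du_{n-1}\\ t,\ v_1,\ \ldots,\ v_{n-1}\end{bmatrix}\in H^n_q(\omega_{Y_R}).$$

By duality \cite{Li2}, the map $H^n_q(\omega_{Y_R})\to H^n_E(Y_R,\omega_{Y_R})$ is the continuous dual of $R\to\widehat\cO_{Y,q}$. The displayed element corresponds to $\pm\theta(q)$ times evaluation at $q$, which is nonzero on $1\in R$. So the class of $\fp$ has nonzero image in a $\CC$-vector space, and it is not torsion.
\end{proof}

\subsection{klt singularities}\label{kltsection}

For a complex variety $V$, let $H^{p,w}(V)=H^p_\cdh(V,\QQ(w))$ be its $\mathbb A^1$-invariant motivic cohomology. We use the following facts from \cite{FV,Vo,CD}.
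\begin{itemize}
\item[(M1)] The theory satisfies descent for abstract blow-ups. It has versions with closed supports and with compact supports, with their localization sequences. For closed sets $\Sigma\subseteq F\subseteq V$ there are products $H^{*,*}_\Sigma(F)\otimes H^{*,*}_F(V)\to H^{*,*}_\Sigma(V)$.
\item[(M2)] $H^{p,w}(V)=0$ for $p>w+\dim(V)$. If $V$ is smooth, then $H^{2w,w}(V)=\CH^w(V)_\QQ$, and $H^{p,w}(V)=0$ for $p>2w$.
\item[(M3)] If $V$ is smooth of dimension $d$, then $H_c^{2d,d}(V)$ is the Suslin homology group $H_0^S(V)_\QQ$. This group is covariant in $V$, is generated by the classes $[q]$ of points, and has a degree map.
\end{itemize}
In the situation of (M3), $H_c^{2d+1,d+1}(V)$ is the kernel of $H_0^S(V\times\mathbb G_m)_\QQ\to H_0^S(V)_\QQ$. It is therefore generated by the products $[q]\cdot\lambda$ with $\lambda\in\CC^*$.

Now let $V$ be proper and irreducible of dimension $d$, and $V'\subseteq V$ a dense smooth open set. By (M2), the map
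\begin{equation}\label{open}
H_c^{d+w,w}(V')\lra H^{d+w,w}(V)
\end{equation}
is surjective, and it is bijective if $V\setminus V'$ has codimension at least two.

\begin{Proposition}\label{mmp}
\begin{itemize}
\item[(i)] Let $(V,\Delta)$ be a projective klt pair of dimension $n\geq1$, and $Y\to V$ a projective log resolution. Then $H^{2n,n}(V)\simeq\CH_0(Y)_\QQ$.
\item[(ii)] If $(X,o)$ is of klt type, then $H_o^{2n-1,n-1}(X)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
We prove both parts together, assuming (i) in smaller dimensions. In case (i), put $\Phi=V$ and $w=n$. In case (ii), put $V=X$, $\Phi=\{o\}$ and $w=n-1$.

In case (ii) we need a klt boundary with a log resolution that is an isomorphism over $X^\circ$. Shrink $X$ so that $m(K_X+\Delta_0)\sim0$ for a klt boundary $\Delta_0$ and some $m\geq2$. Take a finite-dimensional subsystem of $|-mK_X|$ that contains $m\Delta_0$ and has no base point on $X^\circ$. Let $Y\to X$ be a log resolution of this system that is an isomorphism over $X^\circ$. Then we may take $\Delta=M/m$ for a general member $M$.

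\smallskip
{\it A group that is invariant in codimension one.} Let $Y'\to V$ be proper and birational, let $\Phi'$ be the preimage of $\Phi$, and let $Z\subseteq\Phi'$ be closed of dimension less than $n$. Let $h(Y',Z)$ be the cohomology in degree $n+w$ of the fibre of
$$R\Gamma_{\Phi'}(Y',\QQ(w))\lra R\Gamma(Z,\QQ(w)),$$
and write $h(Y')=h(Y',\emptyset)$. By descent for abstract blow-ups, $h(Y',Z)$ depends only on the $V$-scheme $Y'\setminus Z$. By (M2) there is an exact sequence
\begin{equation}\label{hseq}
H_{\Phi'}^{n+w-1,w}(Y')\lra H^{n+w-1,w}(Z)\lra h(Y',Z)\lra h(Y')\lra0,
\end{equation}
and $h(Y',Z)=h(Y')$ if $\dim(Z)\leq n-2$.

It suffices to prove that $h(V)\simeq h(Y)$. Indeed, by (M2), $h(Y)=\CH_0(Y)_\QQ$ in case (i). In case (ii), $h(Y)$ is the cokernel of $\CH^{n-1}(Y)_\QQ\to\CH^{n-1}(X^\circ)_\QQ$, which is zero.

\smallskip
{\it The minimal model program.} Let $\Theta$ be the strict transform of $\Delta$ plus the reduced exceptional divisor of $Y\to V$. Over $V$ we have $K_Y+\Theta\sim_\QQ D$, where $D$ is effective and its support is the whole exceptional divisor. For small $\epsilon>0$ the pair $(Y,\Theta-\epsilon D)$ is klt. By \cite[Corollary 1.4.2]{BCHM}, its minimal model program with scaling over $V$ terminates.

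This is also a minimal model program for $(Y,\Theta)$. So all the pairs $(Y_i,\Theta_i)$ that occur are $\QQ$-factorial and dlt \cite[3.44]{KM}. By the negativity lemma, the last model is small over $V$. In case (ii), all steps are isomorphisms over $X^\circ$. By \eqref{hseq}, flips and the final small morphism do not change $h$.

It remains to treat a contraction $Y_i\to Y_{i+1}$ of a prime divisor $E$. Its image $Z$ has dimension at most $n-2$, so $h(Y_i,E)=h(Y_{i+1},Z)=h(Y_{i+1})$. Put $d=n-1$. By \eqref{hseq}, it is enough to show that
\begin{equation}\label{onto}
H_E^{d+w,w}(Y_i)\lra H^{d+w,w}(E)
\end{equation}
is surjective.

\smallskip
{\it Surjectivity.} Choose $m>0$ such that $\cN=\cO_{Y_i}(-mE)$ is a line bundle, and put $\xi=c_1(\cN|_E)$. Since $\cN$ is trivial outside $E$, its Chern class lifts to $H^{2,1}_E(Y_i)$. By (M1), the image of \eqref{onto} contains every multiple of $\xi$. As $w\in\{d,d+1\}$, \eqref{open} shows that the target is generated by the classes $[q]$ or $[q]\cdot\lambda$, with $q$ a general point of $E$. So we only need to show that $[q]$ is a multiple of $\xi$ for general $q$.

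The divisor $E$ has coefficient one in $\Theta_i$. It is therefore normal, and adjunction makes it a dlt pair \cite[Chapter 4]{Ko}. Let $\psi:E\to Z'$ be the Stein factorization of $E\to Z$. Let $F=\psi^{-1}(z)$ be the fibre through $q$, of dimension $s\geq1$. The bundle $\cN|_F$ is ample. By adjunction $F$ carries a dlt log Fano structure, and hence a klt one \cite[2.43]{KM}. So $F$ is rationally connected \cite{Zh}, and part (i) in dimension $s$ gives $H^{2s,s}(F)\simeq\QQ$.

Since $q$ is general, $Z'$ is smooth at $z$, the map $\psi$ is smooth along $F'=F\cap E_{\rm sm}$, and $F\setminus F'$ has codimension at least two in $F$. By \eqref{open}, $H_0^S(F')_\QQ\simeq\QQ$. Hence all points of $F'$ have the same class in $H_0^S(E_{\rm sm})_\QQ=H^{2d,d}(E)$.

Choose $\ell$ such that $\cN^\ell|_F$ is very ample. Then $s$ general sections of this bundle cut out a nonempty finite reduced set $\Sigma\subset F'$, and they lift $(\ell\xi)^s|_F$ to $H_\Sigma^{2s,s}(F)$. The pullback $\psi^*[z]$ has support in $F$. The product of these two classes has support in $\Sigma$, so it can be computed on $E_{\rm sm}$. We obtain
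$$(\ell\xi)^s\cdot\psi^*[z]=\sum_{q'\in\Sigma}[q']=|\Sigma|\cdot[q].$$
Thus $[q]$ is a multiple of $\xi$.
\end{proof}

The difference between $K$-theory and its $\mathbb A^1$-invariant version is controlled by differential forms. The vanishing we need is a consequence of Steenbrink's theorems; compare \cite{MOP}.

\begin{Lemma}\label{hodge}
If $(X,o)$ is rational, then $H^{2n-3}_\cdh(X,\Omega^{<n-1}_{/\QQ})=0$.
\end{Lemma}

\begin{proof}
The cdh sheaf $\Omega^p_{/\QQ}$ has a finite filtration with quotients $\Omega^a_{\CC/\QQ}\otimes_\CC\Omega^{p-a}_{/\CC}$. So it suffices to prove that $H^q_\cdh(X,\Omega^p_{/\CC})=0$ for all $q\geq n-1$ and all $p$.

Let $\pi:Y\to X$ and $E$ be as in the proof of Theorem \ref{mumford}. The groups in question are the cohomology groups of the Du Bois complexes \cite{HJ}. For $q\geq1$ they are therefore equal to
$$E_1^{p,q}=R^q\pi_*\big(\Omega_Y^p(\log E)(-E)\big)_o.$$
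These vanish for $q\geq n$ by the dimension of the fibre, and for $p+q>n$ by \cite{St2}. Also $E_1^{0,n-1}=0$, because isolated rational singularities are Du Bois \cite{St1}.

Only $E_1^{1,n-1}$ remains. In the analytic topology, the complex $\Omega^\bullet_Y(\log E)(-E)$ resolves the extension by zero of $\CC_{Y\setminus E}$. Hence the $E_1^{p,q}$ form a spectral sequence converging to zero. By the vanishing just recalled, all differentials into and out of the position $(1,n-1)$ are zero. So $E_1^{1,n-1}=0$.
\end{proof}

\begin{Theorem}\label{klt}
If $R$ is of klt type, then $A_1(R)_\QQ=0$.
\end{Theorem}

\begin{proof}
We use the motivic cohomology of Elmanto and Morrow \cite[Theorem 1.1 and \S\S1.1--1.2]{EM}, which refines the results of \cite{CHW}. It has the following properties. The group $H^p_\mot(V,\QQ(w))$ is the Adams eigenspace $K_{2w-p}(V)_\QQ^{(w)}$. There is a natural map from $\QQ(w)^\mot$ to the $\mathbb A^1$-invariant theory, which is an equivalence on regular schemes. The fibre of this map is
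$$\operatorname{cofib}\big(R\Gamma(V,L\Omega^{<w}_{/\QQ})\lra R\Gamma_\cdh(V,\Omega^{<w}_{/\QQ})\big)[-2].$$

Take $w=n-1$. The fibre vanishes on $X^\circ$. Since $X$ is affine, $R\Gamma(X,L\Omega^{<n-1}_{/\QQ})$ has no cohomology above degree $n-2$. We get an exact sequence
$$H^{2n-3}_\cdh(X,\Omega^{<n-1}_{/\QQ})\lra H^{2n-1}_{\mot,o}(X,\QQ(n-1))\lra H_o^{2n-1,n-1}(X).$$
The outer terms vanish by Lemma \ref{hodge} and Proposition \ref{mmp}(ii). Hence so does the middle term. The long exact sequence for $X^\circ\subset X$ now gives
\begin{equation}\label{weights}
K_{-1}(X)^{(n-1)}_\QQ=0\qquad\text{and}\qquad K_0(X)^{(n-1)}_\QQ\twoheadrightarrow K_0(X^\circ)^{(n-1)}_\QQ.
\end{equation}

Completion does not change $K$-theory with support in $o$ \cite[7.1]{TT}. So there is an exact sequence, compatible with the Adams operations,
$$K_0(X^\circ)\oplus K_0(R)\lra K_0(U)\lra K_{-1}(X).$$
By \eqref{weights}, every element of $K_0(U)^{(n-1)}_\QQ$ comes from $K_0(R)^{(n-1)}_\QQ$, which is zero. The class of a closed point of $U$ has weight $n-1$, since locally it is resolved by a Koszul complex of length $n-1$ \cite{GS}. Hence every such class is torsion, and Proposition \ref{necessary} gives $A_1(R)_\QQ=0$.
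\end{proof}

Proposition \ref{necessary} and Theorems \ref{sufficient}, \ref{mumford} and \ref{klt} together prove Theorem \ref{main}, and with it Corollary \ref{gorenstein}.

\subsection{residual intersections and equidimensional ideals}

Recall that an $s$-residual intersection is a proper ideal $\fa:I$ of height at least $s$, where $\fa\subseteq I$ is generated by $s$ elements.

\begin{Corollary}\label{residual}
Suppose that $R$ is Gorenstein. Then all $(n-1)$-residual intersections in $R$ admit free approaches if and only if $R$ is rational.
\end{Corollary}

\begin{proof}
An $\fm$-primary ideal contains a parameter ideal, so it always admits a free approach. Every other $(n-1)$-residual intersection has dimension one. Conversely, a prime $\fp$ of dimension one is minimal over a complete intersection $\fa$ of height $n-1$, and then $\fp=\fa:(\fa:\fp)$. Now apply Proposition \ref{necessary} and Theorem \ref{main}.
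\end{proof}

All minimal primes of an ideal with a free approach have the same height \cite{Has}. We can now say when this necessary condition is sufficient.

\begin{Corollary}\label{all}
Suppose that $R$ is Gorenstein. The following are equivalent.
\begin{itemize}
\item[(i)] Every proper ideal whose minimal primes have the same height admits a free approach.
\item[(ii)] $n\leq3$, $R$ is rational, and $\Cl(R)$ is torsion.
\end{itemize}
\end{Corollary}

\begin{proof}
Ideals of height $0$ or $n$ always admit free approaches. Perfect ideals of height one are principal, so (i) holds in height one exactly when $\Cl(R)$ is torsion. Height $n-1$ is Corollary \ref{gorenstein}. This settles the case $n\leq3$.

Suppose that $n\geq4$, and let $z_1,\ldots,z_n$ be a system of parameters. The ideal $(z_1,\ldots,z_{n-2})\cap(z_3,\ldots,z_n)$ defines a surface with disconnected punctured spectrum. By \cite{Ha}, no Cohen--Macaulay quotient of $R$ has this support, so (i) fails.
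\end{proof}

\begin{Example}
\begin{itemize}
\item[(i)] The ring $\CC[[x_0,\ldots,x_n]]/(x_0^{a_0}+\cdots+x_n^{a_n})$ is rational exactly when $\sum1/a_i>1$. This inequality therefore decides whether all of its curves admit free approaches.
\item[(ii)] Isolated toric singularities and isolated quotient singularities are of klt type. So every curve in their completions admits a free approach, whether or not the ring is Gorenstein.
\item[(iii)] In $\CC[[x,y,z,w]]/(xy-zw)$ every curve admits a free approach, while the plane $x=z=0$ does not. The ring $\CC[[x,y,z,w]]/(xy-z^2-w^3)$ is rational and factorial, so all of its equidimensional ideals admit free approaches.
\end{itemize}
\end{Example}

\begin{Remark}
Theorem \ref{main} does not say whether (a) holds for a rational singularity that is not of klt type. That case contains Bloch's conjecture on zero-cycles \cite{Bl}. Indeed, let $V$ be a smooth projective surface with $p_g=q=0$. Let $R$ be the completed cone over $V$ with respect to a sufficiently high multiple $H$ of an ample divisor. Then $R$ is rational. Intersecting with the exceptional divisor of the blow-up of $\fm$ gives a surjection $A_1(R)\to\CH_0(V)/H\cdot\CH_1(V)$. So (a) implies that $\CH_0(V)_\QQ$ is supported on a curve, which is Bloch's conjecture for $V$.
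\end{Remark}

The compactness argument of Section \ref{bundles} uses the classes of all curves on the surface $\Spec(S_1)$, and not only the class of the given curve. It therefore leaves the following question open.

\begin{Question}
Suppose that $A_1(R)_\QQ\neq0$, and let $\fp$ be a prime of dimension one whose class in $A_1(R)$ is torsion. Does $\fp$ admit a free approach?
\end{Question}

\end{document}
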